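# Two pointed elliptic curves determine an Enriques surface: a short proof of unirationality for moduli of polarized Enriques surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciliberto, Dedieu, Galati and Knutsen proved that the polarized Enriques surfaces of a given short or symmetric decomposition type form an irreducible component of the moduli space, which is unirational or uniruled. We give a short proof that treats all their cases with one construction and yields unirationality in each of them. The key point is that a general Enriques surface with an isotropic sequence of six half-fibres can be rebuilt from two of these half-fibres, viewed as abstract pointed curves with a 2-torsion line bundle.

## 1. Introduction

We work over $\mathbb C$. Let $\mathcal E_{g,\phi}$ be the moduli space of pairs $(S,H)$, where $S$ is an Enriques surface, $H\in\operatorname{Pic}S$ is ample, $H^2=2g-2$, and $\phi=\min\{E\cdot H: E^2=0,\ E>0\}$.

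A *simple isotropic decomposition* of $H$ is an expression
$$H\sim a_1F_1+\dots+a_nF_n+\varepsilon K_S,\qquad a_i\in\mathbb Z_{>0},\quad \varepsilon\in\{0,1\},\quad n\le 10 .$$
Here the $F_i$ are effective, primitive and isotropic ($F_i^2=0$), and the products $F_i\cdot F_j$ for $i\ne j$ follow one of three patterns:

- **(I)** all equal $1$, and $n\neq 9$;
- **(II)** $F_1\cdot F_2=2$, all others equal $1$, and $n\ne10$;
- **(III)** $F_1\cdot F_2=F_1\cdot F_3=2$, and all others equal $1$.

The *type* $\tau$ of the decomposition consists of the pattern, the $a_i$ and $\varepsilon$. Its *length* is $n$. It is *$r$-symmetric* if there are $r$ of the $F_i$ that have the same coefficient and each have product $1$ with every other $F_j$.

Let $\mathcal E_\tau\subset\mathcal E_{g,\phi}$ be the locus of pairs having a decomposition of type $\tau$. We consider only types for which it is nonempty.

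### Previous results

The best previous result is the following.

**Theorem** ([CDGK, Theorems 1.1 and 1.2]). *If $\tau$ has length at most $5$ or is $6$-symmetric, then $\mathcal E_\tau$ is an irreducible, uniruled component of $\mathcal E_{g,\phi}$. It is unirational if $\tau$ has length at most $4$, or has length $5$ and pattern (I), or is $7$-symmetric.*

Earlier, $\mathcal E_{3,2}$ and $\mathcal E_{4,2}$ were known to be rational [Ca, Do], and $\mathcal E_{6,3}$ to be unirational [Ve]. Gritsenko and Hulek [GH] proved that the moduli spaces of numerically polarized surfaces have negative Kodaira dimension for $g\le17$. Later, Knutsen [Kn] proved by degeneration, using the lattice results of [CDGK], that every $\mathcal E_\tau$ is irreducible. For the unirationality and uniruledness statements, I know of no proof other than the original one.

### What is new

We prove a stronger theorem by a simpler argument.

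**Theorem A.** *Suppose that $\tau$ has length at most $5$, or is $5$-symmetric, or has length $6$ and pattern (I) or (III). Then $\mathcal E_\tau$ is an irreducible, unirational component of $\mathcal E_{g,\phi}$.*

Since $6$-symmetric and $7$-symmetric types are $5$-symmetric, this contains the theorem above.

An *isotropic $n$-sequence* ($n\ge2$) is a sequence of classes $E_1,\dots,E_n$ with $E_i\cdot E_j=1-\delta_{ij}$. On a surface we require them to be effective. Theorem A follows by a lattice computation from a single geometric statement.

**Theorem B.** *Fix $c_1,\dots,c_6\in\mathbb Z$, of arbitrary signs, and $\varepsilon\in\{0,1\}$. Let $W\subset\mathcal E_{g,\phi}$ be the locus of pairs $(S,H)$ such that*
$$H\sim c_1E_1+\dots+c_6E_6+\varepsilon K_S$$
*for some isotropic $6$-sequence on $S$. If $W$ is nonempty, it is an irreducible, unirational component of $\mathcal E_{g,\phi}$.*

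The idea is as follows. Each of the genus one curves $E_5$ and $E_6$ carries the restriction of $K_S$ and five points, cut out by the other five curves. Such data are parametrized by a rational fivefold $\mathcal R$. We show that these two points of $\mathcal R$ determine $(S,E_1,\dots,E_6)$. Enriques surfaces have $10=5+5$ moduli, so a general point of $\mathcal R\times\mathcal R$ must occur. This gives irreducibility and unirationality at once.

The proof in [CDGK, §5] analyses six families of space curves or pairs of space curves, and computes the linear systems of Enriques sextics through each. Section 3 and Lemma 4 below replace this analysis. The original proof also needs an extension theorem for isotropic sets [CDGK, Proposition 4.5], proved by a long case analysis that relies on a classification of line bundles with small $\phi$. Lemma 5 replaces it. Our proofs use no result of [CDGK] or [Kn].

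The idea of parametrizing Enriques surfaces by elliptic curves lying on them is due to Verra [Ve] and was developed in [CDGK]. Our model in $(\mathbb P^1)^4$ is the four-factor analogue of Horikawa's double cover of $(\mathbb P^1)^2$ [BHPV, VIII.18] and of the model in $(\mathbb P^1)^3$ in [BN, Appendix].

## 2. Standard facts

We use the following classical facts. Write $K=K_S$.

**(F1)** [BHPV, VIII.15–16]. We have $\operatorname{Pic}S=H^2(S,\mathbb Z)$, with torsion subgroup $\{0,K\}$ and free quotient $\operatorname{Num}S\cong U\oplus E_8(-1)$. By Riemann–Roch, a numerically nonzero isotropic class is effective if and only if its product with an ample class is positive. The étale double cover $\pi:X\to S$ defined by $K$ is a K3 surface, and
$$H^0(X,\pi^*L)=H^0(S,L)\oplus H^0(S,L+K).$$

**(F2)** [BHPV, VIII.16–17], [CD]. Suppose that $S$ is *unnodal*, that is, contains no smooth rational curve. Then every effective class has square $\ge0$, and is ample if its square is positive. If $E$ is effective, primitive and isotropic, then $|E|$ and $|E+K|$ each consist of a single curve. These two *half-fibres* $E$ and $E'$ are disjoint. Each is integral of arithmetic genus one, and is smooth or has one node. The line bundle $K|_E$ has order exactly $2$.

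**(F3)** [Vi, Theorem 1.13], [GH, §§2 and 4]. The space $\mathcal E_{g,\phi}$ is a quasi-projective coarse moduli space, constructed as a quotient of a Hilbert scheme. The deformations of $(S,H)$ are those of $S$, and are unobstructed of dimension $10$. Thus the irreducible components of $\mathcal E_{g,\phi}$ are disjoint and have dimension $10$, and each is the image of the smooth connected base of a family of polarized Enriques surfaces. The unnodal surfaces form a dense open subset.

**(F4)** [CD, Lemma 2.5.2 and Corollary 2.5.6]. For $2\le n\le10$ and $n\ne9$, the isometry group of $U\oplus E_8(-1)$ acts transitively on isotropic $n$-sequences.

**(F5)** (See [CS].) Every class of $E_8/2E_8$ contains a vector of square at most $4$. The Weyl group of $E_8$ acts transitively on the vectors of square $4$.

In a family of polarized Enriques surfaces, parallel transport in $H^2(S,\mathbb Z)$ preserves the intersection form, $H$ and $K$. By (F1) it also preserves effectivity of isotropic classes. Hence (F3) gives:

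> $(*)$ The loci $\mathcal E_\tau$ and $W$ are unions of irreducible components of $\mathcal E_{g,\phi}$.

## 3. Rebuilding the surface from two curves

In this section $S$ is unnodal and $E_1,\dots,E_6$ is an isotropic $6$-sequence of half-fibres. Put $A=E_1+E_2+E_3+E_4$. This class is ample, and $A^2=12$.

If $L^2=-2$, then neither $L$ nor $K-L$ is effective, and $\chi(L)=0$. Therefore
$$L^2=-2\quad\Longrightarrow\quad H^q(S,L)=0\ \text{ for all } q.\tag{1}$$

**Lemma 1.** *For distinct $i,j,k$, the point $E_j\cap E_k$ lies on neither $E_i$ nor $E_i'$.*

*Proof.* Both $E_i-E_j$ and $E_i-E_j-E_k$ have square $-2$. By (1) and the restriction sequence, $\mathcal O_{E_k}(E_i-E_j)$ has no nonzero section. So $E_i$ and $E_j$ meet $E_k$ at different points. The same argument applies to $E_i'$. ∎

Let $p=E_5\cap E_6$, and choose $o\in\pi^{-1}(p)$. For $1\le i\le4$, the divisors $\pi^*E_i$ and $\pi^*E_i'$ are disjoint and linearly equivalent, and they avoid $o$ by Lemma 1. So there is a unique morphism $x_i:X\to\mathbb P^1$ with
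$$\operatorname{div}(x_i)=\pi^*E_i-\pi^*E_i',\qquad x_i(o)=1 .$$
The covering involution sends $x_i$ to $\pm x_i$. The sign is minus, because $E_i\not\sim E_i'$. Put
$$\psi=(x_1,x_2,x_3,x_4):X\longrightarrow(\mathbb P^1)^4 .$$
Then $\psi^*\mathcal O(1,1,1,1)=\pi^*A$, so $\psi$ is finite. We call the sections of $\mathcal O(1,1,1,1)$ *multilinear forms*.

**Lemma 2.** *The map $\psi$ embeds $X$ as the zero locus of two multilinear forms.*

*Proof.* For $i\ne j$, the map $(x_i,x_j):X\to(\mathbb P^1)^2$ is finite, since $E_i+E_j$ is ample. Its degree is $\pi^*E_i\cdot\pi^*E_j=2$.

A third function $x_k$ does not lie in $\mathbb C(x_i,x_j)$. Otherwise $\pi^*E_k$ would be pulled back from $(\mathbb P^1)^2$, whereas $E_i,E_j,E_k$ are linearly independent in $\operatorname{Num}S$. It follows that $\psi$ is birational onto its image, and that no three of the $x_i$ satisfy a nontrivial multilinear relation. A proper factor of a multilinear form involves at most three of the variables. Hence every nonzero multilinear form vanishing on $\psi(X)$ is irreducible.

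The space of multilinear forms has dimension $16$, while $h^0(X,\pi^*A)=24/2+2=14$. So two independent forms vanish on $\psi(X)$. Being irreducible, they cut out a complete intersection surface $Y$. Its degree with respect to $\mathcal O(1,1,1,1)$ is $4!=24=(\pi^*A)^2$, which is also the degree of $\psi(X)$. Since $Y$ has no embedded components, it is reduced and equal to $\psi(X)$. Thus $\psi:X\to Y$ is the normalization.

By adjunction $\omega_Y$ is trivial. The conductor ideal in $\mathcal O_X$ is therefore isomorphic to $\omega_X\otimes\psi^*\omega_Y^{-1}\cong\mathcal O_X$, so it is the unit ideal. Hence $\psi:X\to Y$ is an isomorphism. ∎

For $k=5,6$, consider the curve $E_k$ with a line bundle of order $2$ and five marked points:
$$\delta_k=\bigl(E_k,\ K|_{E_k};\ p,\ E_k\cap E_1,\dots,E_k\cap E_4\bigr).$$
The points are smooth on $E_k$ because the intersection numbers are $1$. They are distinct by Lemma 1.

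**Proposition 3.** *The isomorphism classes of $\delta_5$ and $\delta_6$ determine $(S,E_1,\dots,E_6)$ up to isomorphism.*

*Proof.* Let $C_k=\pi^{-1}(E_k)$. We first show that $\delta_k$ determines the subset $\psi(C_k)$ of $(\mathbb P^1)^4$.

The curve $C_k$ is the connected étale double cover of $E_k$ defined by $K|_{E_k}$. Its covering involution exchanges the two points over $p$. So $\delta_k$ determines the pointed cover $(C_k,o)$ up to isomorphism.

For $i\le4$, let $q_i=E_k\cap E_i$ and $q_i'=E_k\cap E_i'$. Then $q_i'$ is determined by $\delta_k$, as the unique point with $\mathcal O(q_i')\cong\mathcal O(q_i)\otimes K|_{E_k}$. The restriction $x_i|_{C_k}$ is the unique function with divisor $\pi^*(q_i-q_i')$ and value $1$ at $o$. So $\delta_k$ determines $\psi(C_k)$.

Now observe that
$$(A-E_5-E_6)^2=12-16+2=-2 .$$
By (1) and (F1), $H^0(X,\pi^*A-C_5-C_6)=0$. Thus **every multilinear form vanishing on $\psi(C_5)\cup\psi(C_6)$ vanishes on $\psi(X)$**. By Lemma 2, $\psi(X)\cong X$ is the common zero locus of these forms, so it is determined by $\delta_5$ and $\delta_6$.

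Finally, $S$ is the quotient of $\psi(X)$ by $(x_i)\mapsto(-x_i)$. For $i\le4$, the curve $E_i$ is the image of $\{x_i=0\}$. The curves $E_5$ and $E_6$ are the images of $\psi(C_5)$ and $\psi(C_6)$. ∎

## 4. Proof of Theorem B

Let $\mathcal R$ be the coarse moduli space of tuples $(E,\eta;p_0,\dots,p_4)$, where $E$ is a smooth curve of genus one, $\eta$ is a line bundle of order $2$, and the $p_i$ are distinct points. The next lemma is a special case of a result of Krug (see [FV, §1]). We include a proof.

**Lemma 4.** *The variety $\mathcal R$ is irreducible and rational, of dimension $5$.*

*Proof.* We can write $E$ as $v^2=u(\alpha u^2+\beta u+\gamma)$, with $p_0$ at infinity and $\eta=\mathcal O((0,0)-p_0)$. The coordinates $u$ and $v$ are unique up to scaling each of them. So $\mathcal R$ is irreducible of dimension $3+4-2=5$.

Write $p_i=(u_i,v_i)$ for $1\le i\le4$. On a dense open subset the $u_i$ are distinct and nonzero, and we can fix the scalings by requiring $u_1=v_1=1$. The four points then determine $\alpha,\beta,\gamma$. The only equation they satisfy says that the numbers $v_i^2/u_i$ are the values at the $u_i$ of a polynomial of degree at most $2$. By Lagrange interpolation, this equation is
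$$\sum_{i=1}^4\frac{v_i^2}{u_i\prod_{j\ne i}(u_i-u_j)}=0 .$$
It defines a smooth quadric surface in the variables $v_2,v_3,v_4$ over the field $\mathbb C(u_2,u_3,u_4)$. The quadric has the rational point $v_i=u_i$, so it is rational over that field. ∎

The analogous tuples with $E$ an integral nodal curve, and the $p_i$ smooth points, form a variety $\mathcal R'$ of dimension $4$. Indeed, $(E,\eta,p_0)$ is then unique up to isomorphism, and only $p_1,\dots,p_4$ vary.

*Proof of Theorem B.* By $(*)$, $W$ is a union of components. Let $Z$ be one of them. By (F3), there is a family of polarized Enriques surfaces over a smooth connected base $B$ whose moduli map $\nu:B\to Z$ is surjective.

The monodromy on $H^2(S,\mathbb Z)$ is finite, because it fixes $H$ and $H^\perp\subset\operatorname{Num}S$ is negative definite. After passing to a connected finite étale cover of $B$, we may assume it is trivial. A $6$-sequence with $H\sim\sum c_iE_i+\varepsilon K$ on one fibre then extends to all fibres.

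Shrink $B$ so that all fibres are unnodal. Each $E_i$ is then the only curve in its class. After shrinking again, these curves form algebraic families over $B$, and each of $E_5$ and $E_6$ is either always smooth or always nodal. We obtain a morphism
$$\mu=(\delta_5,\delta_6):B\longrightarrow M_5\times M_6,\qquad M_k\in\{\mathcal R,\mathcal R'\}.$$

By Proposition 3, $\mu(b)=\mu(b')$ implies $\nu(b)=\nu(b')$. So the image of $(\mu,\nu)$ projects injectively to $M_5\times M_6$. In characteristic zero this projection is birational onto its image. Hence $\nu$ factors through a dominant rational map
$$\overline{\mu(B)}\dashrightarrow Z .$$
Since $\dim Z=10$, this forces $M_5=M_6=\mathcal R$ and $\overline{\mu(B)}=\mathcal R\times\mathcal R$. By Lemma 4, $Z$ is unirational.

Let $Z'$ be any component of $W$, with corresponding map $\mu':B'\to\mathcal R\times\mathcal R$. The images of $\mu$ and $\mu'$ both contain dense open subsets of the irreducible variety $\mathcal R\times\mathcal R$, so they meet. By Proposition 3, $Z$ and $Z'$ have a point in common. Hence $Z=Z'$ by (F3). ∎

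## 5. Proof of Theorem A

Let $N$ be the lattice generated by an isotropic $10$-sequence $e_1,\dots,e_{10}$ and $d=\frac13(e_1+\dots+e_{10})$. Then $d^2=10$ and $d\cdot e_i=3$. The lattice $N$ is even and unimodular of signature $(1,9)$, so $N\cong U\oplus E_8(-1)$. Put $e_0=d-e_1-e_2$. Then
$$e_0^2=0,\qquad e_0\cdot e_1=e_0\cdot e_2=2,\qquad e_0\cdot e_j=1\quad(j\ge3).$$

**Lemma 5.** *Let $F_1,\dots,F_n\in N$, with $2\le n\le10$, be primitive isotropic vectors with pattern (I), (II) or (III). Then an isometry of $N$ takes them to the first $n$ terms of the corresponding list:*
$$\text{(I)}\ \ e_1,\dots,e_{10};\qquad \text{(II)}\ \ e_0,e_1,e_3,e_4,\dots,e_9;\qquad \text{(III)}\ \ e_0,e_1,e_2,\dots,e_9 .$$

*Proof.* Pattern (I) is (F4), so assume $F_1\cdot F_2=2$.

*The first two vectors.* Choose an isotropic $f$ with $f\cdot F_2=1$. Then $N=\langle F_2,f\rangle\oplus E_8(-1)$, and
$$F_1=aF_2+2f+v,\qquad v\in E_8(-1),\qquad a=F_1\cdot f=-v^2/4 .$$
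For $u\in E_8(-1)$, replacing $f$ by $f+u-\frac12u^2F_2$ changes $a$ to $-(v-2u)^2/4$. By (F5) we may therefore assume $a\in\{0,1\}$. If $a=0$, then $F_1=2f$ is not primitive. So $F_1=F_2+2f+v$ with $v^2=-4$. By (F5), all such pairs $(F_1,F_2)$ are equivalent under isometries of $N$. We may thus assume $(F_1,F_2)=(e_0,e_1)$.

*Coordinates.* Put $z=\frac12(e_0+e_1)$ and $w_j=e_j-z$ for $3\le j\le10$. Then $z^2=1$ and $w_j\cdot w_k=-\delta_{jk}$, and the $w_j$ form a basis of $\langle e_0,e_1\rangle^\perp\otimes\mathbb Q$. For $j\ne k$, the vectors $w_j\pm w_k$ lie in $N$ and have square $-2$. The reflections in them fix $e_0$ and $e_1$, and generate all permutations and all even sign changes of the $w_j$.

Let $x\in N$ be isotropic with $x\cdot e_0=x\cdot e_1=1$. Then $x=z+\sum t_jw_j$, with $t_j=1-x\cdot e_j\in\mathbb Z$ and $\sum t_j^2=1$. Hence
$$x=z\pm w_j\quad\text{for some } j.\tag{2}$$
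Two such vectors have product $1$ exactly when their indices differ.

*Pattern (II).* The vectors $F_3,\dots,F_n$ have the form (2), with distinct indices. There are at most seven of them, so some index is unused. An even sign change therefore makes all their signs positive. Since $z+w_j=e_j$, a permutation finishes this case.

*Pattern (III).* We have $F_3=\frac12e_0+e_1+\sum t_jw_j$, with $t_j=\frac32-F_3\cdot e_j\in\frac12+\mathbb Z$ and $\sum t_j^2=2$. So all eight $t_j$ equal $\pm\frac12$. The vector $e_2$ has the same form, with all $t_j=\frac12$. If $F_3$ has $s$ negative signs, then $F_3\cdot e_2=s/2$, so $s$ is even. After an even sign change, $F_3=e_2$.

Since $(z-w_j)\cdot e_2=2$, it follows from (2) that $F_4,\dots,F_n$ are among $e_3,\dots,e_{10}$. A permutation finishes the proof. ∎

*Proof of Theorem A.* Given $\tau$, let $f_1,\dots,f_n$ be the first $n$ terms of the corresponding list, and put $h=\sum a_if_i\in N$. The vector $h$ depends only on $\tau$.

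*Step 1: $h$ is an integral combination of an isotropic $6$-sequence.* This is clear for length $6$ and pattern (I). For the other cases, consider
$$\Lambda=\langle e_0,e_1,\dots,e_5\rangle=\langle d,e_1,\dots,e_5\rangle,\qquad e'=e_1+\dots+e_5-d .$$
We have $e'^2=20-30+10=0$, and $e'\cdot e_i=4-3=1$ for $1\le i\le5$. So $\Lambda$ is generated by the isotropic $6$-sequence $e_1,\dots,e_5,e'$. It suffices to move $h$ into $\Lambda$ by an isometry of $N$.

If $n\le5$, or if $n=6$ with pattern (III), then all the $f_i$ already lie in $\Lambda$.

If $\tau$ is $5$-symmetric, move the five symmetric vectors to $e_6,\dots,e_{10}$. To do so, permute $e_1,\dots,e_{10}$ in pattern (I), and $e_3,\dots,e_{10}$ in the other patterns. The sum of these five vectors is $3d-e_1-\dots-e_5\in\Lambda$. The remaining vectors are now among $e_0,\dots,e_5$, so the image of $h$ lies in $\Lambda$.

We may therefore fix an expression $h=\sum_{i=1}^6c_ig_i$, where $(g_i)$ is an isotropic $6$-sequence in $N$. The $g_i$ have positive mutual products, so they lie in the same half of the light cone. After changing all signs if necessary, $g_i\cdot h>0$ for all $i$.

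*Step 2: lifting to the Picard group.* The eleven vectors $e_0,\dots,e_{10}$ generate $N$, so they satisfy exactly one nontrivial relation in $N/2N$. Since $3e_0+2e_1+2e_2=e_3+\dots+e_{10}$, this relation is
$$e_0+e_3+\dots+e_{10}\equiv0 .$$
Each list in Lemma 5 omits $e_0$ or $e_{10}$. So the $f_i$ are linearly independent in $N/2N$.

Let $(S,H)\in\mathcal E_\tau$, with $H\sim\sum a_iF_i+\varepsilon K$. Lemma 5 gives an isometry $N\to\operatorname{Num}S$ taking $f_i$ to $[F_i]$. Lift it to a homomorphism $m:N\to\operatorname{Pic}S$. By the independence just shown, we can add to $m$ a homomorphism $N\to\{0,K\}$ so that $m(f_i)=F_i$ for all $i$. Then
$$H\sim m(h)+\varepsilon K .\tag{3}$$

*Step 3: conclusion.* By (3) and Step 1, $H\sim\sum c_i\,m(g_i)+\varepsilon K$. The classes $m(g_i)$ are effective by (F1), so they form an isotropic $6$-sequence on $S$. Thus $\mathcal E_\tau$ lies in the locus $W$ of Theorem B, which is an irreducible, unirational component. By $(*)$, $\mathcal E_\tau$ is a nonempty union of components. Hence $\mathcal E_\tau=W$. ∎

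**Remark 6.** A polarization may have several types, and [CDGK] states its theorems for the classes of the relation "having a type in common". These classes are exactly the loci $\mathcal E_\tau$. Indeed, Step 2 applies to every type. If two pairs share a type, then (3) gives an isomorphism of their Picard groups preserving the intersection form and the polarization. So the two pairs have exactly the same types.

**Remark 7.** By [CDGK, Corollary 1.4], all components with $g\le20$ are unirational except possibly $\mathcal E_{16,5}$ and $\mathcal E_{17,5}$. The first has type $F_1+\dots+F_6$ with pattern (I), and the second has a type of length $5$. Theorem A covers both, so every component of $\mathcal E_{g,\phi}$ with $g\le20$ is unirational. It also covers the types of length $6$ and pattern (I) in genera $21$, $26$ and $27$, for which even uniruledness is left open in the appendix of [CDGK].

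## References

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[BN] L. Borisov, H. Nuer, *Ulrich bundles on Enriques surfaces*, arXiv:1606.01459.

[Ca] G. Casnati, *The moduli space of Enriques surfaces with a polarization of degree 4 is rational*, Geom. Dedicata 106 (2004).

[CD] F. Cossec, I. Dolgachev, *Enriques Surfaces I*, Progr. Math. 76, Birkhäuser, 1989.

[CDGK] C. Ciliberto, T. Dedieu, C. Galati, A. L. Knutsen, *Irreducible unirational and uniruled components of moduli spaces of polarized Enriques surfaces*, arXiv:1809.10569.

[CS] J. H. Conway, N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.

[Do] I. Dolgachev, *A brief introduction to Enriques surfaces*, arXiv:1412.7744.

[FV] G. Farkas, A. Verra, *The unirationality of $\overline{\mathcal S}_9^-$ and moduli spaces of pointed spin curves*, arXiv:2604.18719.

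[GH] V. Gritsenko, K. Hulek, *Moduli of polarized Enriques surfaces*, in *K3 Surfaces and Their Moduli*, Progr. Math. 315, 2016; arXiv:1502.02723.

[Kn] A. L. Knutsen, *On moduli spaces of polarized Enriques surfaces*, J. Math. Pures Appl. 144 (2020); arXiv:2001.10769.

[Ve] A. Verra, *A short proof of the unirationality of $\mathcal A_5$*, Indag. Math. 46 (1984).

[Vi] E. Viehweg, *Quasi-projective Moduli for Polarized Manifolds*, Springer, 1995.
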